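\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\avg}{\operatorname{avg}}

\begin{document}

\centerline{\LARGE\bf Second order estimates for infinite sequences}
\medskip
\centerline{\LARGE\bf with exponentially bounded complexity}

\vskip .3in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

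{\bf Abstract:}
Let $\sL_n(f)$ be the set of factors of length $n$ of the infinite words with complexity at most $f$. Mauduit and Moreira proved that $\log|\sL_n(f)|=nE_W(f)+o(n)$, where $E_W(f)$ is the word entropy of $f$. We study the next term when $f$ is asymptotic to a log-concave function of exponential growth, and show that it obeys a variational principle of its own. For $f(n)=C\theta^n$, with $\theta$ fixed and $C$ outside a countable set, this term is $(c+o(1))n/\log n$. The constant $c$ is given by a minimization over subshifts and is explicit when $\theta$ is an integer. The same constant determines the critical Hausdorff gauge of the corresponding set of real numbers. We also answer negatively the question of Mauduit and Moreira on the word entropy of the minimum of two functions.

\section{Notations}

The alphabet is $A=\{0,\dots,q-1\}$, with $q\ge2$. Subshifts are two-sided unless otherwise stated, and $T$ is the shift. If $X$ is a word or a subshift, $L(X)$ is its set of finite factors, $L_k(X)=L(X)\cap A^k$ and $p_X(k)=|L_k(X)|$. The entropy of an infinite word or a subshift is $E(X)=\lim\frac1k\log p_X(k)=\inf\frac1k\log p_X(k)$. For $f:\N\to[1,+\infty)$ we put
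$$W(f)=\{w\in A^\N,\ p_w\le f\},\qquad \sL_n(f)=\bigcup_{w\in W(f)}L_n(w),$$
$$E_W(f)=\sup_{w\in W(f)}E(w),\qquad E_0(f)=\liminf_{n\to\infty}\frac1n\log f(n).$$
We write $C(f)$ for the set of numbers in $[0,1]$ whose expansion in base $q$ lies in $W(f)$.

The graph $\Gamma_K(X)$ has vertex set $L_K(X)$, and an arrow from $e$ to $e'$ whenever the last $K-1$ letters of $e$ are the first $K-1$ letters of $e'$. A walk of length $r$ spells a word of length $K+r$, and the bi-infinite walks form a subshift of finite type $X^{(K)}$. If this graph is strongly connected with period $d$, there is a {\it phase} $\pi:X^{(K)}\to\Z/d\Z$ which depends only on the coordinates $1,\dots,K$ and satisfies $\pi\circ T=\pi+1$.

For $x\in A^\Z$ we write $x_i^j=x_i\cdots x_j$. The {\it past} of $x$ is $x_{\le0}$ and its {\it future} is $x_{\ge1}$. If $\mu$ is an invariant probability measure, $\mu(x_i^j)$ is the measure of the corresponding cylinder and $H_\mu(k)=-\int\log\mu(x_1^k)\,d\mu$. The convolution of sequences indexed by $\N$ is denoted by $*$, and $y_+=\max\{y,0\}$.

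Throughout the paper, $\theta\in(1,q)$ is fixed and $h=\log\theta$.

\section{Presentation of the results}

Mauduit and Moreira [MM17, Theorems 2.3 and 5.1] proved that, for every $f$,
\begin{equation}\label{MM}
\log|\sL_n(f)|=nE_W(f)+o(n),
\end{equation}
and that $C(f)$ has Hausdorff dimension $E_W(f)/\log q$ and positive measure in this dimension. The later papers [MM18] and [FMM18] concern the size and the computation of $E_W(f)$. In zero entropy, finer estimates and generalized Hausdorff measures were studied in [MM10] and [MM12]. For polynomial $f$, Stucky-Mack [SM26] recently found $\log|\sL_n(f)|$ and the logarithm of the critical gauge up to constant factors. In positive entropy, the inequality
\begin{equation}\label{old}
|\sL_{kN}(f)|\le f(N)^kq^{Nf(N)}
\end{equation}
of [MM17, Section 4.1] gives upper bounds for the error in (\ref{MM}). We are not aware of an earlier determination of this error.

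\begin{definition}
The function $f$ is {\it regular} if $f(k)\sim F(k)$, where $F(y)=\theta^ye^{\psi(y)}$ and $\psi$ is a continuous concave function on $[0,+\infty)$ with $\psi(y)=o(y)$. We then put $\ell(f)=\lim f(k)\theta^{-k}\in(0,+\infty]$ and $N(n)=F^{-1}(n)\sim\frac1h\log n$.
\end{definition}

For $\kappa>0$ let
$$\Phi_\kappa(n)=\frac{n\log(\kappa n)}{N(n)}=hn+n\,\tau_\kappa(N(n)),\qquad \tau_\kappa(y)=\frac{\psi(y)+\log\kappa}{y}.$$
We denote by $\kappa^-(f)$ and $\kappa^+(f)$ the lower and upper limits of $\frac1n|\sL_n(f)|^{N(n)/n}$. We denote by $\kappa_H(f)$ the supremum of those $\kappa$ for which $C(f)$ has positive Hausdorff measure for the gauge $\varphi_\kappa(r)=\exp(-\Phi_\kappa(\log_q\frac1r))$. This measure is infinite if $\kappa<\kappa_H(f)$ and zero if $\kappa>\kappa_H(f)$.

\begin{definition}
A subshift $X$ is {\it approachable} if $E(X)=h$ and every $X^{(K)}$ is irreducible with entropy larger than $h$. We put $\gamma(X)=\limsup p_X(k)\theta^{-k}\ge1$ and
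$$\gamma(f)=\inf\{\gamma(X),\ X\text{ approachable},\ p_X\le f\},\qquad
\kappa(f)=\max\Big\{\frac1{\ell(f)},\frac1{\gamma(f)}\Big\},$$
with $\inf\emptyset=+\infty$. Finally, $\kappa(f^+)=\lim_{\lambda\downarrow1}\kappa(\lambda f)$.
\end{definition}

Since $\gamma(\lambda f)$ is monotone in $\lambda$, this limit exists, and $\kappa((\lambda f)^+)=\kappa(\lambda f)$ for all but countably many $\lambda$.

\begin{theorem}\label{main}
If $f$ is regular and $E_W(f)=h$, then
$$\kappa(f)\le\kappa_H(f)\le\kappa^-(f)\le\kappa^+(f)\le\max\Big\{\kappa(f^+),\,1-\frac1\theta\Big\}\le1.$$
Moreover, we have $E_W(f)=h$ and $\kappa(f)\ge1-\frac1\theta$ for every regular $f$ such that
\begin{equation}\label{ample}
f(k)\ge1+\theta+\dots+\theta^k\quad\text{for all }k\in\N.
\end{equation}
\end{theorem}

The first corollary is immediate.

\begin{corollary}\label{cor1}
If $f$ is regular and satisfies (\ref{ample}), then
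$$\log|\sL_n(f)|=nE_W(f)+\frac n{N(n)}\big(\psi(N(n))+O(1)\big).$$
If $f$ and $F$ are multiplied by any $\lambda\ge1$ outside a countable set, then $\kappa_H(f)=\kappa(f)$ and
$$|\sL_n(f)|=\big((\kappa(f)+o(1))\,n\big)^{n/N(n)}.$$
\end{corollary}

\begin{example}
Let $C\ge\theta/(\theta-1)$. For $f(n)=C(n+1)^a\theta^n$ with $a>0$, the error in (\ref{MM}) is asymptotic to $ahn\log\log n/\log n$. For $f(n)=C\theta^ne^{n^a}$ with $0<a<1$, it is asymptotic to $n(h/\log n)^{1-a}$. As $\psi(y)/y$ may tend to $0$ arbitrarily slowly, no bound better than $o(n)$ holds for all $f$.
\end{example}

For purely exponential functions, (\ref{ample}) is not needed.

\begin{corollary}\label{cor2}
Let $f(n)=C\theta^n$. For all $C\ge1$ outside a countable set,
$$\log|\sL_n(f)|=nE_W(f)+(c+o(1))\frac n{\log n},$$
where $c=0$ if $E_W(f)<h$, and $c=h\log(C\kappa(f))$ if $E_W(f)=h$. In the second case $\kappa_H(f)=\kappa(f)\ge1-\frac1\theta$.

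If $\theta$ is an integer, there is no exceptional $C$: we have $c=0$ for $C<1+\frac1\theta$ and $c=h\log C$ for $C\ge1+\frac1\theta$. If $\theta$ is not an integer and $C>1$, then $c<h\log C$.
\end{corollary}

The bound $c\le h\log C$ is what (\ref{old}) gives. So, for $C>1$, that bound is sharp only for integer $\theta$.

Our last result solves [MM17, Problem 9.1]. A function satisfies the conditions $(\sC^*)$ of [MM17] if it is strictly increasing, submultiplicative and at least $n+1$ at every $n$.

\begin{theorem}\label{min}
There are functions $f_0$ and $f_1$ satisfying $(\sC^*)$ such that $E_W(\min\{f_0,f_1\})<\min\{E_W(f_0),E_W(f_1)\}$.
\end{theorem}

In Section \ref{slow} we obtain lower bounds from suitable prefix codes. In Sections \ref{smeas} and \ref{sup} we show that a large set $\sL_n(f)$ produces an invariant measure with a product structure. Section \ref{scode} turns such a measure back into a prefix code, which is why the two bounds match. The proofs are completed in Sections \ref{send} and \ref{smin}.

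We will use two consequences of concavity. First, $\psi$ is non-decreasing, so $F(y)\le\theta^{y-y'}F(y')$ for $y\le y'$, and $y\tau_\kappa(y)$ is non-decreasing. Second, if $\kappa>1/\ell(f)$, then $\tau_\kappa$ is eventually positive and non-increasing. Indeed, the right derivative $\psi'$ tends to $0$, and $\psi(y)-y\psi'(y)\ge\psi(y_0)-y_0\psi'(y)$ for every $y_0$.

\section{Lower bounds given by prefix codes}\label{slow}

We adapt the $\beta$-shifts of R\'enyi and Parry [Ren57, Par60], which also underlie [MM17, Section 8], to digits that are words.

Let $\sC\subset A^*$ be a finite prefix code, totally ordered so that longer words are smaller. Let $\beta>1$ satisfy $\sum_{c\in\sC}\beta^{-|c|}>1$. The {\it weight} of a word $v$ is $\beta^{-|v|}$, and $s(c)$ is the total weight of the codewords smaller than $c$. Starting with $r_0=1$, define $\alpha_j\in\sC$ and $r_j\in(0,1]$ by
$$r_{j-1}=s(\alpha_j)+\beta^{-|\alpha_j|}r_j.$$
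A {\it block} of rank $j\ge0$ is a word $\alpha_1\cdots\alpha_jc$ with $c<\alpha_{j+1}$. By telescoping, the blocks of rank at least $j$ have total weight $r_j\beta^{-|\alpha_1\cdots\alpha_j|}$. In particular the blocks form a prefix code of weight $1$. Let $B_m$ be the weight of the blocks longer than $m$, and $U_n$ the weight of the concatenations of blocks of total length $n$. They satisfy the renewal identity
\begin{equation}\label{renewal}
(U*B)_k=1\qquad(k\in\N).
\end{equation}

For the lexicographic order, the expansion defined above is a non-decreasing function of $r_0$ and of $\beta$. Hence the shifts of $\alpha=\alpha_1\alpha_2\cdots$ are at most $\alpha$. Call a finite sequence of codewords {\it admissible} if each of its suffixes is at most the prefix of $\alpha$ with the same number of terms. Read from the left, an admissible sequence is a concatenation of blocks followed by a prefix of $\alpha$. Conversely, each non-empty suffix of a block is strictly smaller than the corresponding prefix of $\alpha$. So every concatenation of blocks is admissible, even if its blocks belong to various parameters $\beta'\le\beta$.

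Let $Y_\beta$ be the subshift whose factors are those of the concatenations of blocks. It is transitive and increases with $\beta$, and $E(Y_\beta)\ge\log\beta$ because $\sum U_n=+\infty$.

\begin{definition}
We call $\sC$ a {\it $\gamma$-code} if $\sum_{c\in\sC}\theta^{-|c|}>1$ and there are $k_1$ and $\beta_0>\theta$ such that $p_{Y_\beta}(k)\le\gamma\beta^k$ for $k\ge k_1$ and $\theta<\beta\le\beta_0$. We then put $Y_*=\bigcap_{\beta>\theta}Y_\beta$.
\end{definition}

By compactness, for each $k$ we have $L_k(Y_*)=L_k(Y_\beta)$ when $\beta$ is close to $\theta$. Therefore $Y_*$ is approachable and $\gamma(Y_*)\le\gamma$.

\begin{example}\label{beta}
For $\sC=A$ we have $p_{Y_\beta}(k)\le\sum_{n\le k}\beta^nU_n\le1+\beta+\dots+\beta^k$. So there is an approachable subshift of complexity at most $1+\theta+\dots+\theta^k$.
\end{example}

As in the zero entropy constructions of [MM12] and [SM26], we now use that the first $n$ positions of a word create at most $n$ factors of each length.

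\begin{proposition}\label{lower}
Let $f$ be regular and let $\sC$ be a $\gamma$-code with $\gamma<\ell(f)$ and $p_{Y_*}\le f$. Then $\kappa_H(f)\ge1/\gamma$.
\end{proposition}

\begin{proof}
Let $1/\ell(f)<\kappa<1/\gamma$, $\tau=\tau_\kappa$, $\ve=(1-\gamma\kappa)/4$ and $M=\max_{c\in\sC}|c|$. Choose $k_2\ge k_1$ such that, from $k_2$ on, $\tau$ is positive and non-increasing, $M\le\ve F(k)$ and $f(k)\ge(1-\ve)F(k)$. Decrease $\beta_0$ so that $p_{Y_{\beta_0}}(k)\le f(k)$ for $k\le k_2$. Let $k(n)$ be the least integer $k\ge k_2$ with $\ve F(k)\ge n$, and put
$$\beta(n)=\min\{\beta_0,\theta e^{\tau(k(n))}\}.$$
This sequence is non-increasing.

We build a random infinite word $w$. When its current length is $n$, we append a block $\alpha_1\cdots\alpha_jc$ of parameter $\beta(n)$ with $|\alpha_1\cdots\alpha_j|\le n$, chosen with probability proportional to its weight. The allowed blocks have weight at least $1-\theta^{-n-1}$.

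For $k\le k_2$ we have $p_w(k)\le p_{Y_{\beta_0}}(k)\le f(k)$. For $k>k_2$, let $n$ be the first end of a block with $n\ge\ve F(k)$. Then $n\le2\ve F(k)+M\le3\ve F(k)$ and $\beta(n)^k\le\kappa F(k)$. The factors starting after position $n$ belong to $L(Y_{\beta(n)})$, so
$$p_w(k)\le(3\ve+\gamma\kappa)F(k)\le f(k).$$
Hence $w\in W(f)$.

The first $n$ letters of $w$ determine its first codewords up to a total length larger than $n-M$. Since $\prod_{i\ge1}(1-\theta^{-i})>0$, each prefix of length $n$ has probability $O(\beta(n)^{-n})$. For large $n$, with $N=N(n)$, we have $N\le k(n)\le N+O(1)$ and thus
$$\tau(k(n))\ge\tau(N)N/k(n)=\tau(N)-o(1/N).$$
So this probability is $O(\varphi_{\kappa'}(q^{-n}))$ for every $\kappa'<\kappa$. A set of diameter in $[q^{-n},q^{1-n})$ meets at most $q+2$ of the $q$-adic intervals of length $q^{-n}$. The mass distribution principle therefore gives $\kappa_H(f)\ge\kappa'$.
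\end{proof}

\section{A lemma concerning invariant measures}\label{smeas}

We use the following classical facts about an invariant measure $\mu$ of entropy $h$.

\begin{itemize}
\item The mutual information between past and future is $\sI=\lim_k(H_\mu(k)-kh)\ge0$. If it is finite, $\mu$ has a density $D$ with respect to the product of the laws of the past and of the future, $\log D\in L^1(\mu)$ and $\int\log D\,d\mu=\sI$ (see [Pin64]).
\item The Pinsker $\sigma$-algebra is the same for all powers of $T$. Up to null sets it is contained in the past and in the future, and a system for which it is trivial is mixing [RS61]. In particular, all its partitions have entropy at most $\sI$.
\end{itemize}

We also use the theorem of Koml\'os [Kom67]: a bounded sequence in $L^1$ has a subsequence whose Ces\`aro means converge almost everywhere to an integrable function.

\begin{definition}\label{balanced}
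An ergodic measure $\mu$ on an approachable subshift $X$ is {\it $\gamma$-balanced} if the following holds.

i) The graphs $\Gamma_K(X)$ have the same period $d$ for all large $K$. Their phase $\pi$ is the reduction of a Pinsker measurable map $\pi':X\to\Z/d'\Z$, where $d\mid d'$ and $\pi'\circ T=\pi'+1$, and $T^{d'}$ is mixing on each level set of $\pi'$.

ii) There are positive integrable functions $g^-$ of the past and $g^+$ of the future such that, almost everywhere as $k\to\infty$,
\begin{equation}\label{star}
\theta^k\mu(x_1^k)g^+(x)g^-(T^kx)\to1,\qquad\theta^k\mu(x_{1-k}^0)g^+(T^{-k}x)g^-(x)\to1.
\end{equation}

iii) Let $g_i^\pm$ be the mean of $g^\pm$ on $\{\pi'=i\}$ and $\gamma_m=\frac1{d'}\sum_{i\in\Z/d'\Z}g_i^+g_{i+m}^-$. The mean of $\gamma_m$ over each residue class modulo $d$ is at most $\gamma$.
\end{definition}

\begin{lemma}\label{limit}
Let $X$ be approachable, let $\mu_j$ be invariant probability measures on $A^\Z$, and let $M_j\to\infty$ be integers and $\rho_j\to h$. Assume that, for all fixed $r\ge0$ and $K\ge1$, as $j\to\infty$,

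a) $\sum_{k=1}^{M_j+r}\big(\rho_j-H_{\mu_j}(k)+H_{\mu_j}(k-1)\big)_+\to0$;

b) at most $(\gamma+o(1))e^{\rho_jM_j}\theta^r$ words of length $M_j+r$ have positive $\mu_j$-measure;

c) $\mu_j\{x,\ x_1^{M_j+r}\in L(X^{(K)})\}\to1$.

\noindent Assume also that $\gamma\le\theta/(\theta-1)$, or that all the $\mu_j$ are equal to one ergodic measure. Then $X$ carries a $\gamma$-balanced measure.
\end{lemma}

\begin{proof}
{\it Step 1: finite mutual information.} We may assume that $\mu_j\to\mu$. By c) and a), $\mu$ is carried by $X$ and has entropy $h$. Write $M=M_j$ and
$$J_r(x)=-\log\mu_j(x_1^{M+r})-\rho_jM-hr.$$
By b), $\int e^{J_r}d\mu_j\le\gamma+o(1)$. By a), $\liminf\int J_r\,d\mu_j\ge H_\mu(k)-kh$ for every $k$. Using Jensen's inequality and $|J_r|\le2e^{J_r}-J_r$, we get
\begin{equation}\label{J}
\sI\le\liminf\int J_r\,d\mu_j\le\log\gamma,\qquad\limsup\int|J_r|\,d\mu_j\le2\gamma.
\end{equation}

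The Pinsker $\sigma$-algebra of $\mu$ is therefore atomic. It contains the invariant sets and the level sets of the phases. So the period of $\Gamma_K(X)$, which is non-decreasing in $K$, is eventually equal to some $d$. Also, $X$ splits into at most countably many ergodic invariant sets $X_c$, of measures $w_1\ge w_2\ge\cdots$. With $H(w)=-\sum w_c\log w_c$, we have
\begin{equation}\label{Hw}
H(w)+\log d\le\sI\le\log\gamma.
\end{equation}

Increasing $M_j$ by less than $d$ preserves the hypotheses, so we may assume $d\mid M$. We may also assume that the law of $(x,y)=(x,T^Mx)$ under $\mu_j$ converges to a measure $\nu$. Both marginals of $\nu$ are $\mu$, and $\pi(x)=\pi(y)$ holds $\nu$-almost everywhere by c).

\smallskip
{\it Step 2: the two ends of a long word.} Put
$$\Sigma_r(y)=-\log\mu(y_1^r\mid y_{\le0})-hr,\qquad\Sigma'_r(x)=-\log\mu(x_{1-r}^0\mid x_{\ge1})-hr.$$
Define $\tilde\Sigma_r$ and $\tilde\Sigma'_r$ in the same way with $\mu_j$, conditioning only on $y_{1-m}^0$ and on $x_1^m$. Consider
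$$\Delta=J_{r+r'}(T^{-r'}x)-J_0(x)-\tilde\Sigma'_{r'}(x)-\tilde\Sigma_r(T^Mx).$$
Given $x_1^M$, $e^\Delta$ is the ratio of two probability laws for the pair $(x_{1-r'}^0,x_{M+1}^{M+r})$, with the true conditional law in the denominator. Hence $\int e^\Delta d\mu_j\le1$. By a),
$$\liminf_j\int\Delta\,d\mu_j\ge h(r+r')-H_\mu(m+r)-H_\mu(m+r')+2H_\mu(m),$$
and the right-hand side tends to $0$ as $m\to\infty$. So $\int(e^\Delta-1-\Delta)d\mu_j$, and with it $\int|\Delta|d\mu_j$, tends to $0$ when first $j\to\infty$ and then $m\to\infty$.

In the same iterated limit, the $\mu_j$-integral of a Lipschitz function of finitely many $\tilde\Sigma'_{r'}(x)$ and $\tilde\Sigma_r(T^Mx)$ tends to the $\nu$-integral of the same function of the $\Sigma'_{r'}(x)$ and $\Sigma_r(y)$. Indeed, for fixed $m$ the integral is a finite sum over cylinders, in which those of vanishing measure $p$ contribute $O(p|\log p|)$; and conditional information converges in $L^1$ as $m\to\infty$.

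With (\ref{J}), this first gives $\|\Sigma_r\|_1,\|\Sigma'_r\|_1\le4\gamma$. Next, fix $k\in\Z/d\Z$ and let $\avg_R$ be the mean over $0\le r,r'<Rd$ with $r+r'\equiv k$. By b) and Jensen's inequality, $\int\log\avg_R\,e^{J_{r+r'}(T^{-r'}x)}d\mu_j\le\log\gamma+o(1)$. The logarithm of a mean of exponentials is Lipschitz, so
\begin{equation}\label{ends}
\sI+\int\log\avg_R\,e^{\Sigma'_{r'}(x)+\Sigma_r(y)}\,d\nu\le\log\gamma.
\end{equation}

\smallskip
{\it Step 3: the functions $g^\pm$.} This is an instance of the principle that tight cocycles are coboundaries [Sch77]. We have $\Sigma_r=\sum_{i<r}\Sigma_1\circ T^i$. The functions $\phi_R=\frac1R\sum_{r<R}\Sigma_r\circ T^{-r}$ depend on the past and are bounded in $L^1$. Moreover,
$$\phi_R\circ T-\phi_R=\Sigma_1-\frac1R\sum_{r<R}\Sigma_1\circ T^{-r}\to\Sigma_1$$
almost everywhere, by Birkhoff's theorem and the bound on $\|\Sigma_R\|_1$. The theorem of Koml\'os gives a function $g^-$ of the past, and symmetrically a function $g^+$ of the future, with integrable logarithms and
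$$e^{\Sigma_r}=g^-\circ T^r/g^-,\qquad e^{\Sigma'_r}=g^+\circ T^{-r}/g^+.$$

By martingale convergence, $D(x)=\lim\mu(x_{1-k}^k)/(\mu(x_{1-k}^0)\mu(x_1^k))$, and therefore $D(Tx)/D(x)=\mu(x_1\mid x_{\ge2})/\mu(x_1\mid x_{\le0})$. This means that $D/(g^-g^+)$ is invariant. It is then a function of the past, and we absorb it into $g^-$ to get $D=g^-g^+$. Now $\mu(x_1^k\mid x_{\le0})=\theta^{-k}g^-(x)/g^-(T^kx)$ and $\mu(x_1^k\mid x_{\le0})/\mu(x_1^k)\to D(x)$. This proves the first limit in (\ref{star}) for $\mu$, and the second is symmetric.

\smallskip
{\it Step 4: choice of an ergodic component.} As $\int\log(g^-g^+)d\mu=\sI$, (\ref{ends}) reads
$$\int\log\avg_R\,g^+(T^{-r'}x)g^-(T^ry)\,d\nu\le\log\gamma.$$
The sets $X_c\cap\{\pi=i\}$ are the ergodic components of $T^d$. Let $g^\pm_{c,i}$ be the mean of $g^\pm$ on this set, and put
$$\gamma_{cc'}(k)=\frac1d\sum_{i\in\Z/d\Z}g^+_{c,i}\,g^-_{c',i+k},\qquad\nu_{cc'}=\nu(X_c\times X_{c'}).$$
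The integrand above is at least the mean of the logarithms, which converges in $L^1$. So Birkhoff's theorem and Fatou's lemma give, for every $k$,
\begin{equation}\label{comp}
\sum_{c,c'}\nu_{cc'}\log\gamma_{cc'}(k)\le\log\gamma.
\end{equation}
In particular, the mean $\bar g_c^\pm$ of $g^\pm$ on $X_c$ is finite.

From $\mu(x_1\mid x_{\le0})\le1$ we get $g^-\circ T\ge g^-/\theta$, hence $\gamma_{cc'}(k+1)\ge\gamma_{cc'}(k)/\theta$. The mean of $\gamma_{cc'}$ is $\bar g_c^+\bar g_{c'}^-$. It follows that
$$\frac1d\sum_{i<d}\theta^{-i}\le\frac{\bar g_c^+\bar g_{c'}^-}{\gamma_{cc'}(k)}\le\frac1d\sum_{i<d}\theta^i,$$
and these two bounds have ratio $\theta^{d-1}$. Also, $\sum\nu_{cc'}\log(\bar g_c^+\bar g_{c'}^-)=\sum w_c\log(\bar g_c^+\bar g_c^-)$, the negative parts being summable since $\log g^\pm\in L^1$. Taking in (\ref{comp}) a residue $k$ that maximizes $\gamma_{11}$, we obtain
$$\sum_cw_c\log\max_k\gamma_{cc}(k)\le\log\gamma+(1-\nu_{11})(d-1)h.$$

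The last term is at most $H(w)$. This is clear if $w_1=1$. Otherwise $\gamma\le\theta/(\theta-1)$, and (\ref{Hw}) gives $d\le\gamma e^{-H(w)}\le w_1\theta/(\theta-1)$. Hence $(d-1)h\le(d-1)(\theta-1)\le w_1$, and
$$(1-\nu_{11})(d-1)h\le2(1-w_1)w_1\le\sum_cw_c(1-w_c)\le H(w).$$
So some $c$ satisfies $w_c\max_k\gamma_{cc}(k)\le\gamma$.

Let $\mu_c=\mu(\cdot\mid X_c)$. Since $X_c$ is determined by the past and also by the future, martingale convergence shows that (\ref{star}) holds for $\mu_c$ with the functions $g^+$ and $w_cg^-$. The Pinsker $\sigma$-algebra of $\mu_c$ is atomic, so by ergodicity it consists of $d'$ cyclically permuted atoms, on each of which $T^{d'}$ is mixing. The means in Definition \ref{balanced} iii) are the numbers $w_c\gamma_{cc}(k)$. Thus $\mu_c$ is $\gamma$-balanced.
\end{proof}

\section{Upper bounds for $|\sL_n(f)|$}\label{sup}

\begin{proposition}\label{upper}
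If $f$ is regular and $\kappa^+(f)>\kappa>\max\{1/\ell(f),1-1/\theta\}$, then some approachable subshift $X$ with $p_X\le f$ carries a $\frac1\kappa$-balanced measure.
\end{proposition}

\begin{proof}
Call a finite word $v$ {\it $K$-rich} if $\Gamma_K(v)$ is strongly connected with spectral radius larger than $\theta$. Such a word is $K'$-rich for all $K'\le K$. We claim that, for every $K$, there are infinitely many $n$ for which $\sL_n(f)$ contains at least $e^{\Phi_\kappa(n)}$ $K$-rich words.

Suppose that this fails for some $K$. View $v\in\sL_n(f)$ as a walk in $\Gamma_K(v)$. Cut it after the last visit to its first vertex, and repeat with the rest. This gives at most $q^K$ closed walks, possibly trivial, which spell words of total length $n+O(1)$. Each piece has a strongly connected graph, so there are $O(\theta^m)$ possible pieces of length $m$ that are not $K$-rich. Hence there are $O(e^{\Phi_\kappa(m)})$ possible pieces of length $m$ in all. The choices of the lengths and of the pieces shorter than $\sqrt n$ contribute a factor $e^{O(\sqrt n)}$. For $\sqrt n\le m\le n$ we have $N(n)-N(m)\le\frac1h\log\frac nm$, and so
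$$m\tau_\kappa(N(m))\le m\tau_\kappa(N(n))\frac{N(n)}{N(m)}=m\tau_\kappa(N(n))+o\Big(\frac n{\log n}\Big).$$
Thus $\log|\sL_n(f)|\le\Phi_\kappa(n)+o(n/\log n)$, which contradicts $\kappa^+(f)>\kappa$.

We now use the method of types. Take a large $n$ given by the claim, and put $N=N(n)$ and $\rho=\Phi_\kappa(n)/n$. For $v\in\sL_n(f)$, let $\mu_v$ be the invariant measure on the orbit of the periodic word $\cdots vvv\cdots$. Call its marginal on $A^k$ the $k$-type of $v$, and put $h_k(v)=H_{\mu_v}(k)-H_{\mu_v}(k-1)$.

The support of a $k$-type has $s\le f(k)+k=O(F(k))$ elements. Building it one length at a time leaves $\exp O(\sum_{i<k}F(i))=e^{O(F(k))}$ choices. Its multiplicities can be chosen in at most $(en/s)^s\le e^{2\sqrt{ns}}$ ways. So for $k\le N$ there are at most $e^{C_1\sqrt{nF(k)}}$ $k$-types, where $C_1$ does not depend on $K$, $k$ or $n$.

The Markov chain of order $k-1$ defined by the $k$-type of $v$, started from the last $k-1$ letters of $v$, produces $v$ with probability $e^{-nh_k(v)}$. Hence at most $q^ke^{nh_k(v)}$ words have this type. Since $\sum_{k\le N}q^ke^{-\sqrt{nF(k)}}<1$ for large $n$, some $K$-rich word $v\in\sL_n(f)$ satisfies
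\begin{equation}\label{hk}
h_k(v)\ge\rho-(C_1+1)\sqrt{F(k)/n}\ge\rho-(C_1+1)\theta^{(k-N)/2}\qquad(1\le k\le N).
\end{equation}

Choose such a word for every $K$, with $n\to\infty$. Along a subsequence, each set $L_k(v)$ is eventually constant. By richness, the limit sets form the language of an approachable subshift $X$, and $p_X\le f$. Choose integers $M\to\infty$ such that $N-M\to\infty$ and $(N-M)(\rho-h)\to0$. We apply Lemma \ref{limit} to the measures $\mu_v$, with $\gamma=1/\kappa$. Condition a) follows from (\ref{hk}), and c) from $M/n\to0$. Condition b) holds because $e^{\rho N}=\kappa n$, which gives
$$F(M+r)\le n\theta^{M+r-N}=\kappa^{-1}e^{(\rho-h)(N-M)}e^{\rho M}\theta^r.\qedhere$$
\end{proof}

\section{From balanced measures to prefix codes}\label{scode}

\begin{proposition}\label{code}
Let $X$ be an approachable subshift carrying a $\gamma$-balanced measure $\mu$. There is a finite number $\gamma'\le\gamma(X)$ with the following property. For every $\eta>0$, there are arbitrarily large $K$ for which some $(\gamma+\eta)$-code satisfies $p_{Y_*}(k)\le p_X(k)$ for $k\le K$ and
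$$p_{Y_*}(k)\le\max\{p_X(k),\gamma'\theta^k\}+\eta\,p_X(K)\theta^{k-K}\qquad\text{for }k>K.$$
\end{proposition}

We keep the notations of Definition \ref{balanced}, call $Z$ the support of $\mu$, and take $\gamma'=\max_m\gamma_m$. By (\ref{star}), for each $R$,
$$p_Z(k)\theta^{-k}=\int\frac{\theta^{-k}}{\mu(x_1^k)}\,d\mu\ge\int\min\{g^+,R\}\,\min\{g^-\circ T^k,R\}\,d\mu-o(1).$$
Mixing then gives $\gamma'\le\gamma(X)$.

Each codeword will be a factor of $Z$, called a segment, followed by a fixed word, called the marker. The ideas of imposing a common prefix and a common suffix, and of discarding factors at random to make room for new ones, appear in [FMM18]. Here they must be carried out with a loss of only a factor $1+\eta$ in the complexity.

\subsection{The marker}

Call $(u,u')$ a {\it junction} if the sets $\{x_{1-|u|}^0=u,\ \pi'=0\}$ and $\{x_1^{|u'|}=u',\ \pi'=0\}$ both have positive measure.

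\begin{lemma}\label{marker}
For every $\ve>0$, there are arbitrarily large $K$ and words $\zeta\in A^{K+1}\setminus L(X)$ with the following property. For each junction $(u,u')$, there are arbitrarily long words $z$ containing $\zeta$ such that $|z|\equiv d\pmod{d'}$, $L_K(uzu')\subset L(X)$ and
$$|L_k(uzu')\cup L_k(Z)|\le p_X(k)+\ve\,p_X(K)\theta^{k-K}\qquad(k>K).$$
\end{lemma}

\begin{proof}
Since $X$ is not of finite type, there are arbitrarily large $K$ for which an arrow of $\Gamma=\Gamma_K(X)$ spells a word $\zeta\notin L(X)$. Put $V=p_X(K)$. In this proof, $o(\cdot)$ refers to $K\to\infty$.

Say that $e\in L_K(Z)$ has label $i\in\Z/d'\Z$ if $\mu\{x_1^K=e,\ \pi'=i\}>0$. A word may have several labels. Call the other vertices of $\Gamma$ {\it outer}. Let $\hat\Gamma$ be the multigraph whose vertices are the outer words and the elements of $\Z/d'\Z$. Its arrows come from those of $\Gamma$ by replacing each end that lies in $L(Z)$ by any of its labels. It contains a cycle $H_0$ of length $d'$ through all the labels, and it is strongly connected. Its period is $d$, because labels reduce to phases and closed walks of $\Gamma$ give closed walks of $\hat\Gamma$.

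The {\it excess} of a graph is its number of arrows minus its number of vertices. We first prove:

\smallskip
{\it If $H_0\subset H\subset H'$ are strongly connected subgraphs of $\hat\Gamma$ and $e$ is a vertex of $H'$, then $H$ can be enlarged inside $H'$ to a strongly connected graph containing $e$, with an increase $o(V)$ of the excess.}
\smallskip

Take a simple path $e_0,\dots,e_n=e$ in $H'$ that meets $H$ only at $e_0$. Put $n_0=0$. At step $i$, choose the largest $n_i>n_{i-1}$ such that a simple path of $H'$ returns from $e_{n_i}$ to the current graph, with no inner vertex in this graph or among $e_0,\dots,e_n$. Add this return path and the path from $e_{n_{i-1}}$ to $e_{n_i}$. This increases the excess by $1$. Stop when $n_i=n$.

By maximality of $n_i$, the return path of step $i+1$ ends at some $e_m$ with $n_{i-1}<m\le n_i$. So it closes a simple cycle made of outer vertices added at steps $i$ and $i+1$. These cycles are distinct and have total length at most $2V$. As $\Gamma$ has at most $q^{s+1}$ cycles of length at most $s$, the number of steps is at most $1+q^{s+1}+2V/s$ for every $s$. This proves the assertion.

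Starting from $H_0$, use it to include an arrow coming from $\zeta$. Suppose that the current graph $H$ has period larger than $d$. Take a maximal strongly connected graph $H'\supset H$ with the same period. There is a path that has its ends in $H'$ and is otherwise outside $H'$, and by maximality its length is incompatible with the phases of $H'$. Join its ends to $H$ inside $H'$, and add the path. This decreases the period. After at most $d'$ rounds we obtain a strongly connected graph $H$ of period $d$ and excess $o(V)$. Only $o(V)$ of its vertices have several outgoing arrows.

Take in $H$ a shortest closed walk from the vertex $0$ that uses the chosen arrow and has length congruent to $d$ modulo $d'$. It visits each vertex at most $2d'$ times. Replace its arrows by the arrows of $\Gamma$ they come from. At each passage through a label we must connect two words $e,e'$ having this label. By ergodicity, this can be done by a walk of length divisible by $d'$ that spells a word of $L(Z)$. In the same way we begin with a word $uye\in L(Z)$ and end with a word $e'y'u'\in L(Z)$, where $|y|$ and $|e'y'|$ are arbitrarily large multiples of $d'$. The result is a word $uzu'$ with $|z|\equiv d\pmod{d'}$.

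Consider its factors of length $K+r$ that are not in $L(Z)$. At most $O(r)$ of them use one of the boundedly many arrows of the closed walk that touch a label. The others are walks in $H$ through outer vertices only. Such a walk is determined by its first vertex unless it meets a vertex with several outgoing arrows, so their number is at most
$$\min\{2d'V,\ V-p_Z(K)+(r+1)q^ro(V)\}.$$
Use the first bound for $r\ge r_0$, with $r_0$ large, and the second for $r<r_0$. For large $K$, the total is at most $V-p_Z(K)+\ve V\theta^r$ for all $r$. Finally $p_X(k)-p_Z(k)$ is non-decreasing, because the words of $L(X)\setminus L(Z)$ extend to the right.
\end{proof}

\subsection{The segments}

For a set $\sG$ of words, let $\theta^kG_k$, $\theta^kP_k$ and $\theta^kS_k$ be the numbers of words of length $k$ that are, respectively, elements of $\sG$, prefixes of elements and suffixes of elements.

\begin{lemma}\label{segments}
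For every $\ve>0$ and all large $l$, there are a junction $(u,u')$ with $|u|=|u'|=l$, numbers $a,b\in(0,\ve)$ and a set $\sG\subset L(Z)$ such that

i) each word of $\sG$ begins with $u'$, ends with $u$ and has length divisible by $d'$;

ii) $P_k\le\ve$ and $S_k\le\ve$ for all $k\ge l$;

iii) for large $k$, we have $P_k\le(1+\ve)ag_k^-$, $S_k\le(1+\ve)bg_{-k}^+$ and, if $d'\mid k$, $|G_k-d'ab|\le\ve d'ab$.
\end{lemma}

\begin{proof}
Let $\delta$ be small in terms of $\ve$, and write $s\approx s'$ for $|\log(s/s')|\le\delta$. Let $\Omega$ be the set of $x$ such that
$$\pi'(x)=0,\qquad g^+(x)\approx s,\qquad\theta^k\mu(x_1^k)g^+(x)g^-(T^kx)\approx1\ \text{ for all }k\ge m.$$
The first two conditions depend on the future, and the probability of the third tends to $1$ with $m$. So we can fix $m$ and $s$ such that $\mu(\Omega\mid x_{\ge1})>1-\delta^2$ with positive probability. By martingale convergence there is a point $\xi$ such that, for $u'=\xi_1^l$ and $[u']=\{x_1^l=u'\}$, we have $\mu(\Omega\mid[u'])>1-\delta^2$ for all large $l$. By (\ref{star}) we may assume that $a=s\mu([u'])$ tends to $0$ as $l\to\infty$.

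Let $\Omega^+$ be the set of $x\in\Omega\cap[u']$ such that $\mu(\Omega\mid x_1^k)\ge1-\delta$ for all $k\ge l$. Doob's maximal inequality gives $\mu(\Omega^+)\ge(1-2\delta)\mu([u'])$. Exchanging past and future, we obtain in the same way $s'$, $u$, $[u]=\{x_{1-l}^0=u\}$, $b=s'\mu([u])$ and $\Omega^-$. Put
$$\sG=\{x_1^k,\ k\ge l,\ x\in\Omega^+\cap T^{-k}\Omega^-\}.$$
Then i) holds. For $k\ge l$,
$$P_k\le\frac1{1-\delta}\int_{\Omega\cap[u']}\frac{\theta^{-k}}{\mu(x_1^k)}\,d\mu\le\frac{e^{2\delta}s}{1-\delta}\int_{\Omega\cap[u']}g^-\circ T^k\,d\mu.$$
For large $l$ this is at most $\ve$, uniformly in $k$, since $g^-$ is integrable. By mixing, it is at most $(1+\ve)ag_k^-$ for large $k$. The same argument applies to $S_k$.

Each word of length $k$ in $\sG$ has measure $\theta^{-k}/(ss')$ up to a factor $e^{\pm3\delta}$. Hence
$$e^{-3\delta}ss'\mu(\Omega^+\cap T^{-k}\Omega^-)\le G_k\le e^{3\delta}ss'\mu([u']\cap T^{-k}[u]).$$
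Along the multiples of $d'$, the first measure tends to $d'\mu(\Omega^+)\mu(\Omega^-)$ and the second has a limit at most $d'\mu([u'])\mu([u])$. This gives iii).
\end{proof}

\subsection{Proof of Proposition \ref{code}}

Let $0<\ve<1/10$ and $t=\log(1/\ve)$. Take $K$ from Lemma \ref{marker}, apply Lemma \ref{segments} with $l>K$, and let $z$ be a marker for the resulting junction. Define $\Lambda$ by
$$ab\,\theta^{-|z|}\Lambda=1+3\ve,$$
and put $e_m=e^{-m/\Lambda}$. Below, $o(\cdot)$ refers to $|z|\to\infty$, and the constants in $O(\cdot)$ depend only on $\theta$, $\gamma$, $\mu$ and $g^\pm$.

\smallskip
{\it Step 1: thinning.} As $E(Z)\le h$, there are integers $n_0=o(\Lambda)$ with
$$\log\Lambda+\max_{i\le t\Lambda}\log(p_Z(i)\theta^{-i})=o(n_0).$$
In particular $|uzu'|=o(n_0)$. Keep each word of length $n_0$ independently with probability $e^{-1/\Lambda}$, and say that a word {\it survives} if all its factors of length $n_0$ are kept. Put $\sigma_k=e^{-(k-n_0+1)_+/\Lambda}=e_k+o(1)$.

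Let $k\le t\Lambda$. At most $\theta^{k-n_0/2}$ words of $L_k(Z)$ contain a given word of length $n_0$ or a repeated factor of length $n_0$. Indeed, such a word is determined by at most two positions and by two factors of total length $k-n_0$. So the number of survivors in a set $\mathcal B\subset L_k(Z)$ has mean $\sigma_k|\mathcal B|+O(\theta^{k-n_0/2})$ and variance at most $\theta^{2k-n_0/3}$. By Chebyshev's inequality we can fix an outcome such that, for all $k\le t\Lambda$, this number is within $\theta^k/\Lambda$ of $\sigma_k|\mathcal B|$ when $\mathcal B$ is $L_k(Z)$ or one of the three sets counted by $G_k$, $P_k$ and $S_k$.

\smallskip
{\it Step 2: the code.} A {\it segment} is a surviving word $y\in\sG$ with $|y|\le t\Lambda$. Let $\sC$ be the set of the words $yz$, where $y$ is a segment. The first occurrence of $\zeta$ in $yz$ is not contained in $y$, so it lies in the suffix $uz$, at a fixed distance from the end. Hence $\sC$ is a prefix code. Uniformly in $m$,
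$$\sum_{c\in\sC,\ |c|>m}\theta^{-|c|}\ge(1+3\ve)(1-\ve)(e_m-\ve)-o(1),$$
which exceeds $1$ for $m=0$.

From now on $\beta>\theta$ is close to $\theta$, in terms of $z$. The blocks of rank $0$ are the longest codewords and have weight $1-o(1)$. Therefore $B_m\ge e_m-2\ve$ for all $m$. By (\ref{renewal}), the sum of $U$ over any interval of length $\Lambda$ is $O(1)$, and
\begin{equation}\label{Ue}
(U*e)_k\le1+O(\ve t),\qquad\sum_mB_m\ge(1-O(\ve t))\Lambda.
\end{equation}

\smallskip
{\it Step 3: factors containing a whole marker.} Such a factor of a concatenation of blocks has the form $y'zc_1\cdots c_jy''$. Here $c_1\cdots c_j$ is admissible, $y'$ is a proper suffix of $zy$ for some segment $y$, and $y''$ is a proper prefix of a codeword. The admissible sequences of length $n$ have weight at most $(\Pi*U)_n$, where $\Pi_n$ is the weight of the prefixes $\alpha_1\cdots\alpha_i$ of length $n$. As all codewords are long, $\sum\Pi_n=1+o(1)$.

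Let $\theta^i\hat S_i$ and $\theta^i\hat P_i$ be the numbers of possible words $y'$ and $y''$ of length $i$. These sequences are bounded independently of $z$ and vanish for $i>2t\Lambda$. For $i\ge n_0$, Step 1 and Lemma \ref{segments} give
$$\hat S_i\le(1+O(\ve))\,bg_{-i}^+e_i+o(1),\qquad\hat P_i\le(1+O(\ve))\,ag_i^-e_i+o(1).$$
Here the words that include $j\ge1$ letters of a marker also include a whole segment, so they contribute only $\sum_j\theta^{-j}(O(ab)e_i+o(1))$. Consequently $Q=\hat S*\hat P$ vanishes beyond $4t\Lambda$ and
\begin{equation}\label{Q}
Q_m\le(1+O(\ve))\,ab\,\gamma_m\,me_m+o(\Lambda).
\end{equation}
The number $R_k$ of factors of length $k$ containing a whole marker satisfies
$$R_k\le\beta^k\theta^{-|z|}(Q*\Pi*U)_{k-|z|}.$$
Since $me_m\le(e*e)_m$ and $\sum_{i\le k}e_i\le\Lambda(1-e_k)+1$, (\ref{Ue}) and (\ref{Q}) give, for $z$ long enough and all $k$,
\begin{equation}\label{R1}
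R_k\le\big(\gamma'(1-\sigma_k)+O(\ve t)\big)\beta^k.
\end{equation}

Now fix a long marker $z$ and let $k\to\infty$. All blocks have length divisible by $d$. The codewords of length at least $\Lambda$ have weight less than $1$, so they are blocks. Their lengths include all integers of $[\Lambda,2\Lambda]$ that are congruent to $d$ modulo $d'$, and these have greatest common divisor $d$. We have
$$\sum_nU_n\xi^n=\frac1{(1-\xi^d)\,\Theta_\beta(\xi)},\qquad\Theta_\beta(\xi)=\sum_mB_{md}\,\xi^{md}.$$
The sequence $B$ decays exponentially, uniformly in $\beta$, so the functions $\Theta_\beta$ form a normal family on a disc of radius larger than $1$. By the divisor condition, none of their limits vanishes on the closed unit disc. Cauchy's formula then shows that $U_n\to d/\sum_mB_m$ along the multiples of $d$, uniformly in $\beta$. By (\ref{Q}) and Definition \ref{balanced} iii), the sum of $Q$ over a residue class modulo $d$ is at most $(1+O(\ve))ab\gamma\Lambda^2/d$. With (\ref{Ue}) we get
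\begin{equation}\label{R2}
R_k\le(\gamma+O(\ve t))\beta^k\qquad(k\ge k_1),
\end{equation}
where $k_1$ does not depend on $\beta$. Every long factor contains a whole marker, so $\sC$ is a $(\gamma+O(\ve t))$-code.

\smallskip
{\it Step 4: the other factors.} A factor of length at most $K$ lies in a segment or in $uzu'$, and hence in $L(X)$. For $k>K$, the number of factors of length $k$ that lie in a segment or in $uzu'$ is at most
$$\sigma_kp_X(k)+\ve\,p_X(K)\theta^{k-K}.$$
This follows from Lemma \ref{marker} if $k<n_0$, and from Step 1 if $k\ge n_0$.

Any remaining factor without a whole marker consists of a prefix or a suffix of a segment, of length at least $l$, with a piece of a marker on one or both sides. By Lemma \ref{segments} ii) there are $O(\ve)\theta^k$ of them. Adding (\ref{R1}), letting $\beta\downarrow\theta$ and using $p_X(K)\ge\theta^K$, we obtain
$$p_{Y_*}(k)\le\sigma_kp_X(k)+(1-\sigma_k)\gamma'\theta^k+O(\ve t)\,p_X(K)\theta^{k-K}.$$
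Since $\ve t\to0$ with $\ve$, Proposition \ref{code} follows.\qed

\section{End of the proofs of Theorem \ref{main} and Corollary \ref{cor2}}\label{send}

\begin{proof}[Proof of Theorem \ref{main}]
Covering $C(f)$ by $|\sL_n(f)|$ intervals of length $q^{-n}$ gives $\kappa_H(f)\le\kappa^-(f)$. For $\kappa<1/\ell(f)$ we have $\varphi_\kappa(r)\ge r^{h/\log q}$, so [MM17, Theorem 5.1] gives $\kappa_H(f)\ge1/\ell(f)$.

Let $X$ be approachable, with $p_X\le f$ and $\gamma=\gamma(X)<\ell(f)$. Apply Lemma \ref{limit} to a fixed ergodic measure of maximal entropy of $X$, with $M_j=j$ and $\rho_j=h$, and then apply Proposition \ref{code}. For small $\eta$ and large $K$, the resulting code satisfies $p_{Y_*}(k)\le(1+\eta)(\gamma+\eta)\theta^k\le f(k)$ for $k>K$. Hence $p_{Y_*}\le f$, and Proposition \ref{lower} gives $\kappa_H(f)\ge1/(\gamma+\eta)$. This proves $\kappa_H(f)\ge\kappa(f)$.

Now let $\kappa^+(f)>\kappa>\max\{1/\ell(f),1-1/\theta\}$, and apply Propositions \ref{upper} and \ref{code}. The number $\gamma'$ is finite and at most $\ell(f)$. So for large $K$ and $k>K$ we have $\gamma'\theta^k\le(1+\eta)f(k)$ and $p_X(K)\theta^{k-K}\le2f(k)$. Hence $p_{Y_*}\le(1+3\eta)f$, and
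$$\gamma((1+3\eta)f)\le\frac1\kappa+\eta.$$
Letting $\eta\to0$ gives $\kappa\le\kappa(f^+)$. As $1/\ell(f)\le\kappa(f^+)$, the upper bound follows. We have $\kappa(f^+)\le1$ because $E_W(f)=h$ forces $f(k)\ge\theta^k$. The last assertion follows from Example \ref{beta} and (\ref{MM}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
If $E_W(f)=h$, then $\kappa(f)\ge1-1/\theta$, because either $C\le\theta/(\theta-1)$ or (\ref{ample}) holds. Theorem \ref{main} gives the result whenever $\kappa(f^+)=\kappa(f)$.

If $E_W(f)<h$, choose $K$ with $|\sL_K(f)|<\theta^K$, and then $K'\ge K$ with $|\sL_K(f)|^{\lceil k/K\rceil}\le f(k)$ for $k\ge K'$. If $w\in W(f)$ and $L_{K'}(w')\subset L_{K'}(w)$, then $w'\in W(f)$. So $W(f)$ is a finite union of one-sided subshifts of finite type, and the error in (\ref{MM}) is $O(\log n)$.

Suppose that $\theta$ is an integer. If $C<1+1/\theta$, each word of $W(f)$ uses at most $\theta$ letters, so $\theta^n\le|\sL_n(f)|\le2^q\theta^n$ and $\kappa(f)=\kappa_H(f)=1/C$. If $C\ge1+1/\theta$, let $X$ be the union of $\{0,\dots,\theta-1\}^\Z$ and the orbit of $\cdots00\theta00\cdots$. It is approachable, and $p_X(k)=\theta^k+k\le f(k)$. Hence $\kappa(f)=\kappa(f^+)=1$.

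Conversely, suppose that $C>1$ and $\kappa(f)=1$. Take approachable subshifts $X_j$ with $p_{X_j}\le f$ and $\gamma(X_j)\to1$. We may assume that their languages converge to that of a subshift $X$, which is then approachable. Lemma \ref{limit} applies to measures of maximal entropy of the $X_j$, with $\gamma=1$, $\rho_j=h$ and $M_j$ large enough. In its proof, (\ref{Hw}) gives $d=w_1=1$ and $\int\log(g^-g^+)d\mu=0$, while (\ref{comp}) gives $\int g^-d\mu\int g^+d\mu\le1$. By the equality case of Jensen's inequality, $g^-$ is constant. Thus $\mu(x_1\mid x_{\le0})=1/\theta$ almost everywhere, and $\theta$ is an integer.
\end{proof}

\section{The word entropy of the minimum of two functions}\label{smin}

\begin{proof}[Proof of Theorem \ref{min}]
Let
$$\mathcal S_0=\{11,12,13,\dots\},\qquad\mathcal S_1=\{10,11,12,13\}\cup\{16,17,18,\dots\}.$$
Let $X_i\subset\{0,1\}^\Z$ be the subshift in which the distances between consecutive letters $1$ belong to $\mathcal S_i$, and put $f_i=p_{X_i}$. These functions satisfy $(\sC^*)$, and $E_W(f_i)=E(X_i)=-\log x_i$, where $\sum_{s\in\mathcal S_i}x_i^s=1$. We have $x_0+x_0^{11}=1$, so $x_0<0.85$ and
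$$\sum_{s\in\mathcal S_1}x_0^s=1+x_0^{10}(1-x_0^4-x_0^5)>1.$$
Hence $E_W(f_1)>E_W(f_0)$. A factor of length $20$ contains at most two letters $1$, so $f_i(20)=21+\sum_{s\in\mathcal S_i}(20-s)_+$. This gives $f_0(20)=66$ and $f_1(20)=65$.

Suppose that $E_W(\min\{f_0,f_1\})=-\log x_0$. By (\ref{MM}), $W(\min\{f_0,f_1\})$ carries an ergodic measure of this entropy. The support $Z$ of its two-sided extension is transitive, has the same entropy, and satisfies $p_Z\le\min\{f_0,f_1\}$. By the Morse--Hedlund theorem, $p_Z(10)=11$ and $p_Z(11)=12$.

The graph with vertices $L_{10}(Z)$ and arrows $L_{11}(Z)$ is strongly connected and has exactly one vertex with two outgoing arrows. So it is the union of two first return loops at this vertex, of lengths $a$ and $b$ with $a+b\ge12$. Comparing entropies and using convexity,
$$1\le x_0^a+x_0^b\le x_0+x_0^{a+b-1}\le1,$$
which forces $\{a,b\}=\{1,11\}$. After renaming the letters, the two loops spell $0^{11}$ and $0^{10}10^{10}$, so $Z\subset X_0$. A proper subshift of an irreducible subshift of finite type has smaller entropy [LM95, Corollary 4.4.9]. Hence $Z=X_0$ and $p_Z(20)=66>f_1(20)$, a contradiction.
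\end{proof}

\section{An open problem}

The upper bound in Theorem \ref{main} involves $\kappa(f^+)$ because the construction of Section \ref{scode} needs a little room above $p_X$. For the countably many exceptional multiples we only obtain the inequalities of that theorem.

\begin{problem}
Is $\kappa^-(f)=\kappa^+(f)$ for every regular function $f$ satisfying (\ref{ample})?
\end{problem}

\begin{thebibliography}{FMM18}

\bibitem[FMM18]{FMM18} S. Ferenczi, C. Mauduit and C. G. Moreira, An algorithm for the word entropy, arXiv:1803.05533.

\bibitem[Kom67]{Kom67} J. Koml\'os, A generalization of a problem of Steinhaus, {\it Acta Math. Acad. Sci. Hungar.} 18 (1967), 217--229.

\bibitem[LM95]{LM95} D. Lind and B. Marcus, {\it An introduction to symbolic dynamics and coding}, Cambridge University Press, 1995.

\bibitem[MM10]{MM10} C. Mauduit and C. G. Moreira, Complexity of infinite sequences with zero entropy, {\it Acta Arith.} 142 (2010), 331--346.

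\bibitem[MM12]{MM12} C. Mauduit and C. G. Moreira, Generalized Hausdorff dimensions of sets of real numbers with zero entropy expansion, {\it Ergodic Theory Dynam. Systems} 32 (2012), 1073--1089.

\bibitem[MM17]{MM17} C. Mauduit and C. G. Moreira, Complexity and fractal dimensions for infinite sequences with positive entropy, arXiv:1702.07698.

\bibitem[MM18]{MM18} C. Mauduit and C. G. Moreira, Entropy ratio for infinite sequences with positive entropy, arXiv:1802.10561.

\bibitem[Par60]{Par60} W. Parry, On the $\beta$-expansions of real numbers, {\it Acta Math. Acad. Sci. Hungar.} 11 (1960), 401--416.

\bibitem[Pin64]{Pin64} M. S. Pinsker, {\it Information and information stability of random variables and processes}, Holden-Day, 1964.

\bibitem[Ren57]{Ren57} A. R\'enyi, Representations for real numbers and their ergodic properties, {\it Acta Math. Acad. Sci. Hungar.} 8 (1957), 477--493.

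\bibitem[RS61]{RS61} V. A. Rokhlin and Ya. G. Sinai, Construction and properties of invariant measurable partitions, {\it Dokl. Akad. Nauk SSSR} 141 (1961), 1038--1041.

\bibitem[Sch77]{Sch77} K. Schmidt, {\it Cocycles on ergodic transformation groups}, Macmillan Company of India, 1977.

\bibitem[SM26]{SM26} N. Stucky-Mack, Counting words of polynomially bounded complexity, arXiv:2611.35538.

\end{thebibliography}

\end{document}
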